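# Vortex Dynamics with a Massive Core: Damped and Undamped Cyclotron Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cyclotron motion of a superfluid vortex that traps a hard disk of radius $a$ and mass $M$ is analyzed in the nonlinear Schrödinger equation, linearized in the size of the orbit and otherwise without approximation. For every radius there is a positive mass $M_*$ at which the motion emits no phonons at all. For large radius $M_*$ is unique, and the damping rate is $\pi^3(M-M_*)^2/(M+\pi a^2)^4$, with relative error $O(1/a)$ uniformly in $M$. For a heavy disk of any radius, the logarithmic renormalization of the mass is proved and carried one order further. The new term is universal, depends on the sense of rotation, and triples the logarithmic correction to the damping rate.

## I. Introduction

A quantized vortex acquires inertia when it captures a foreign particle. Its motion in a film is then usually modeled by
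$$M_v\ddot{\mathbf r}_0=-2\pi\,\dot{\mathbf r}_0\times\hat{\mathbf z}-\eta\,\dot{\mathbf r}_0 . \tag{1}$$
Here the coherence length $\xi$, the sound velocity, and the mass of fluid in an area $\xi^2$ are set to one. The solutions are damped cyclotron orbits, with a complex frequency $\omega_c$ and a damping rate $\gamma=-\mathrm{Im}\,\omega_c$.

Demircan, Ao and Niu [1] estimated $\omega_c$ from the nonlinear Schrödinger equation. For a large trapped mass $M$ they obtained
$$\frac{2\pi}{\omega_c}\approx M+\pi\Lambda+\frac{i\pi^2}{2},\qquad \Lambda=\ln\frac{M}{2\pi}. \tag{2}$$
Quist [2] pointed out that their point-mass model is inconsistent, and replaced it by a hard disk. He found numerically that a driven disk stops radiating at one frequency, about $1.5$ for $a=0.2$ and $0.13$ for $a=2$, and suggested that this happens at every radius.

The logarithm in Eq. (2) also follows from the effective theories of Arovas and Freire [3] and of Wexler and Thouless [4]. The friction of Ref. [3] is the same for both senses of rotation and has no zero at nonzero frequency. Thouless and Anglin [5] showed that the finite part of the mass depends on how the vortex is held. Recent models of massive vortices [6,7] concentrate on the inertial and Magnus terms.

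In this work we study Quist's model analytically. As in Refs. [1,2], the equations are linearized in the size of the orbit. We prove three results.

First, for every $a>0$ there is a frequency $\omega_*\neq0$ at which nothing is radiated. There are only finitely many such frequencies, and all lie in $(0,1/a^2)$. Each is the frequency of an undamped *free* orbit for some positive mass $M_*$. For every other positive mass, the velocity imparted by a kick decays to zero.

Second, for large $a$ the pair $(\omega_*,M_*)$ is unique, with $\omega_*=a^{-2}[1+O(1/a)]$ and $M_*=\pi a^2[1+O(1/a)]$. Uniformly in $M\ge0$,
$$\omega_c=\frac{2\pi}{M+\pi a^2}\,[1+O(1/a)],\qquad \gamma=\frac{\pi^3(M-M_*)^2}{(M+\pi a^2)^4}\,[1+O(1/a)]. \tag{3}$$
The first expression is the classical incompressible value [8]. The error in the second is relative, even arbitrarily close to $M_*$.

Third, for any fixed $a$ there is a real constant $\mu(a)$ such that, as $M\to\infty$,
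$$\frac{2\pi}{\omega_c}=M+\pi\Lambda+\mu(a)+\frac{i\pi^2}{2}-\frac{2\pi^2\Lambda^2}{M}+O\!\left(\frac{\Lambda}{M}\right), \tag{4}$$
$$\gamma=\frac{\pi^3}{M^2}\left[1-\frac{6\pi\Lambda}{M}+O\!\left(\frac1M\right)\right]. \tag{5}$$
Equation (2) and the mass function of Ref. [3] both give $2\pi$ in place of $6\pi$. After a kick, the normalized velocity stays within $O(\Lambda^2/M)$ of $e^{-i\omega_ct}$ for all $t\ge0$.

Sections II–IV set up the static vortex and the equations of motion. Section V constructs the response of the condensate. Equations (3)–(5) are derived in Sec. VI. Section VII treats the undamped orbits at arbitrary radius and the motion in time, and Sec. VIII concludes.

## II. Nonlinear Schrödinger Equation with a Hard Core

The condensate obeys $i\psi_t=-\frac12\nabla^2\psi+(|\psi|^2-1)\psi$ outside the disk and vanishes on its rim. With $\Delta=\partial_r^2+r^{-1}\partial_r$, the static vortex $\psi=f(r)e^{i\theta}$ satisfies
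$$\Delta f=(r^{-2}+2f^2-2)f,\qquad f(a)=0,\quad f(\infty)=1. \tag{6}$$

The constant 1 is a supersolution. For $b\ge\max(a,1)$ and $q^2=1-1/(2b^2)$, the function equal to $q\tanh q(r-b)$ for $r>b$, and to zero otherwise, is a subsolution. Monotone iteration from above gives a largest solution $f<1$, which lies above all these subsolutions. Any other positive solution $g$ has $[rg^2(f/g)']'=2rfg(f^2-g^2)\ge0$. Thus $f/g\ge1$ is nondecreasing with limit 1, so $g=f$.

Moreover $f'>0$ on $[a,\infty)$. At a first zero of $f'$ the bracket in Eq. (6) would be nonpositive. The bracket decreases as long as $f'\le0$, so $f$ would decrease from then on, which is impossible.

Below, $c$ and $C$ denote positive constants. For $a\ge1$, Eq. (6) and the choices $b=a$ and $b=(r+a)/2$ give, uniformly in $a$,
$$f\ge c\min(1,r-a),\quad f'(a)\ge\tfrac12,\quad |f''|\le C,\quad 1-f\le C\big(r^{-2}+e^{-(r-a)/2}\big). \tag{7}$$

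Let $R=\max(3a/2,R_0)$, with $R_0$ a large absolute constant. The Appendix shows that $f$ is analytic in the sector $|\arg(r-R)|\le\pi/3$, where
$$f=1-\frac1{4r^2}+O(r^{-4}). \tag{8}$$
This expansion is uniform in $a$ and may be differentiated.

## III. Moving Vortex

Let the center of the disk be $(X,Y)$, and put $Z=X-iY$. Only one angular harmonic couples to $Z$, so we write
$$\psi=e^{i\theta}\left[f-\mathrm{Re}(pe^{i\theta})+i\,\mathrm{Im}(se^{i\theta})\right].$$
The linearized equation for $\Psi=(p,s)$ is
$$i\sigma\Psi_t+L\Psi=0,\qquad 
L=\begin{pmatrix}H+2f^2&-r^{-2}\\-r^{-2}&H\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}, \tag{9}$$
where $H=-\frac12\Delta+r^{-2}+f^2-1$.

A rigid displacement corresponds to $\Psi=Z\Phi$ with $\Phi=(f',f/r)$, and Eq. (6) gives $L\Phi=0$. The boundary condition is $\Psi(a)=Z\Phi(a)=(Zf'(a),0)$. Integrating the pressure $\frac12|\partial_n\psi|^2$ over the rim gives Newton's law [2],
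$$M\ddot Z=\pi af'(a)\,[p'(a)-Zf''(a)]. \tag{10}$$

## IV. The Equations for Cyclotron Motion

We take $Z$ and $\Psi$ proportional to $e^{-i\omega t}$. Positive $\omega$ means rotation in the sense of the circulation. As in the static stability theory of vortices [9], we divide by the translation mode:
$$p=f'x,\qquad s=\frac fr\,y,\qquad w=2ff'>0,\qquad \Omega=\omega-r^{-2}.$$
Equation (9) becomes
$$\begin{aligned}
x'&=-\frac{J_1}{rf'^2}, &\qquad J_1'&=-w\left(\frac{x}{r^2}+\Omega y\right),\\
y'&=-\frac{rJ_2}{f^2}, & J_2'&=-w\left(\frac{y}{r^2}+\Omega x\right),
\end{aligned} \tag{11}$$
with $J_1=r(pf''-f'p')$ and $J_2=sf'-f(rs)'/r$. In particular $J_2(a)=f'(a)s(a)$. The boundary conditions read $x(a)=Z$ and $J_2(a)=0$, and then $y$ is bounded near the rim. The force in Eq. (10) is $-\pi J_1(a)$.

Two consequences of Eq. (11) are
$$(J_1+J_2)'=-\omega w(x+y), \tag{12}$$
$$-(\bar xJ_1+\bar yJ_2)'=rf'^2|x'|^2+\frac{f^2}{r}|y'|^2+\frac{w}{r^2}|x-y|^2+2\omega w\,\mathrm{Re}(\bar xy). \tag{13}$$

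At infinity the system is diagonalized by
$$u=p\cos\chi+s\sin\chi,\qquad v=-p\sin\chi+s\cos\chi,\qquad \tan2\chi=\omega,$$
with $\chi=0$ at $\omega=0$. The free solutions are $u\sim r^{-1/2}e^{\pm\kappa r}$ and $v\sim r^{-1/2}e^{\pm ikr}$, where
$$\kappa^2=2\sqrt{1+\omega^2}+2,\qquad k^2=2\sqrt{1+\omega^2}-2,$$
and $k=\omega+O(\omega^3)$.

The remaining coefficients in the equations for $\sqrt r\,(u,v)$ are $O(r^{-2})$, hence integrable, so the standard asymptotic theory applies [10]. For $\mathrm{Im}\,\omega>0$ no exponent is purely imaginary, and the decaying solutions form a two-dimensional space that is analytic in $\omega$. At real $\omega\ne0$ this space has a continuous limit, spanned by an evanescent solution and an outgoing wave. We call all these solutions admissible.

For the admissible solution with $Z=1$, define
$$D(\omega)=\pi J_1(a)=2\pi\omega-\omega^2m(\omega). \tag{14}$$
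Thus $m$ is the mass contributed by the fluid, and $\eta=\omega\,\mathrm{Im}\,m$. Free motion requires $D=M\omega^2$, or
$$F(\omega)\equiv\omega\,[M+m(\omega)]-2\pi=0. \tag{15}$$

For $\mathrm{Im}\,\omega>0$, integrating Eq. (13) gives $\pi\bar ZJ_1(a)=E+\omega S$. Here $S$ is real, and $E>0$ unless $\Psi=0$. Hence $Z=0$ forces $\Psi=0$, so $D$ is well defined and analytic, and
$$\mathrm{Im}\,[-D(\omega)/\omega]>0\qquad(\mathrm{Im}\,\omega>0). \tag{16}$$
For real $\omega$, Eq. (13) gives instead
$$\mathrm{Im}\,D=-\pi\lim_{r\to\infty}r\,\mathrm{Im}(\bar vv'). \tag{17}$$
The friction therefore vanishes exactly when the driven solution is evanescent.

## V. Condensate Response to the Cyclotron Motion

We begin with the evanescent solution,
$$\Psi_e=r^{-1/2}e^{-\kappa r}\,[(\cos\chi,\sin\chi)+o(1)].$$
It solves a Volterra equation from infinity with kernels $\kappa^{-1}\sinh\kappa(t-r)$ and $k^{-1}\sin k(t-r)$. Once $e^{-\kappa r}$ is factored out, both kernels are bounded and analytic for $\omega$ near the real axis. So $\Psi_e$ is real and analytic in real $\omega$, including at $\omega=0$.

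Equation (11) implies the following *sign rule*. Suppose $\varepsilon\Omega\ge0$ on an interval, with $\varepsilon=\pm1$. As $r$ decreases, the four quantities
$$(x,\;J_1,\;\varepsilon y,\;\varepsilon J_2) \tag{18}$$
obey a linear system with nonnegative coefficients. If they are nonnegative at the outer end, they can only grow inward. The same applies to their negatives.

For $\Psi_e$ with $\omega\neq0$, Eq. (8) shows that all four are positive at large $r$ when $\varepsilon=\mathrm{sgn}\,\omega$. If $\omega<0$ or $\omega\ge1/a^2$, the rule applies all the way to the rim. At $\omega=0$ the weak inequalities with $\varepsilon=-1$ survive by continuity, and $J_2'=w(x-y)/r^2>0$ makes the last one strict. Therefore
$$s_e(a)<0\quad(\omega\le0),\qquad s_e(a)>0\quad(\omega\ge1/a^2). \tag{19}$$

Next we construct all admissible solutions at low frequency, including below the real axis. Let
$$-\pi/6\le\arg\omega\le7\pi/6, \tag{20}$$
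with $|\omega|R$ small. We use the Bessel order $\nu=\sqrt{1+2\omega}$ identified in Ref. [1]. With $d=1-f^2$, the exact equations are
$$\Delta u-\kappa^2u=V_{11}u+V_{12}v,\qquad \Delta v+\left(k^2-\frac{\nu^2}{r^2}\right)v=V_{12}u+V_{22}v, \tag{21}$$
where
$$\begin{aligned}
V_{11}&=2(1-\sin2\chi)r^{-2}-2d-4d\cos^2\chi=O(r^{-2}),\\
V_{12}&=2d\sin2\chi-2r^{-2}\cos2\chi=O(r^{-2}),\\
V_{22}&=(2-\nu^2+2\sin2\chi)r^{-2}-2d-4d\sin^2\chi=O(r^{-4})+O(\omega^2r^{-2}).
\end{aligned}$$

We solve them on a path $\mathcal C$ that follows the real axis from $R$ to $1/|\omega|$ and then leaves at the angle $\pi/4-\frac12\arg\omega$. Both $e^{ikr}$ and $e^{-\kappa r}$ decay along the final ray. Put
$$h=\frac{i\pi (k/2)^\nu}{\Gamma(\nu)}H^{(1)}_\nu(kr),\qquad u_0=\frac{K_0(\kappa r)}{R^3K_0(\kappa R)},\qquad W=\frac{(1+|kr|)^{1/2}}{|r|}\,|e^{ikr}|.$$
The usual Bessel bounds, together with $(z^\nu H_\nu^{(1)})'=z^\nu H^{(1)}_{\nu-1}$, give
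$$|h|\le CW,\qquad |h'+h/r|\le C|\omega|W,\qquad |J_\nu(kr)|\le\frac{C|k|}{(1+|kr|)W}. \tag{22}$$
They also give $rh=1+O(\omega r)$ on the real segment. The constants are uniform because $|\nu-1|\ln(1/|\omega|)$ is bounded.

For arbitrary constants $\alpha$ and $\beta$, consider
$$\begin{aligned}
u&=\alpha u_0-\int_{\mathcal C}I_0(\kappa r_<)K_0(\kappa r_>)\,(V_{11}u+V_{12}v)\,t\,dt,\\
v&=\beta h+\int_r^\infty\mathcal K(r,t)\,(V_{12}u+V_{22}v)\,t\,dt,
\end{aligned} \tag{23}$$
where $r_<$ and $r_>$ are $r$ and $t$ ordered along $\mathcal C$, and
$$\mathcal K=\frac{\pi}{2i}\left[J_\nu(kr)H_\nu^{(1)}(kt)-H_\nu^{(1)}(kr)J_\nu(kt)\right].$$
The kernels satisfy
$$|tI_0K_0|\le C|t/r|^{1/2}e^{-|t-r|/2},\qquad |\mathcal K(r,t)|\,W(t)\le \frac{CW(r)}{1+|kt|}.$$

Use the norms $\|u\|=\sup|r^2u|/W$ and $\|v\|=\sup|v|/W$, and set $\delta=R^{-2}+|\omega|^2\ln(1/|\omega|)$. The first integral in Eq. (23) has norm at most $C(R^{-2}\|u\|+\|v\|)$. The second has norm at most $C(R^{-2}\|u\|+\delta\|v\|)$. The equations are thus a contraction in the norm $\|u\|/R+\|v\|$, and their solution obeys
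$$\|u-\alpha u_0\|\le C(|\beta|+\delta|\alpha|),\qquad \|v-\beta h\|\le C\delta(|\alpha|+|\beta|). \tag{24}$$
Differentiating the kernels gives the same bounds for the derivatives on the real segment, with an extra factor $1/r$ in the second.

By Cauchy's theorem, the iterates do not change when the bend in $\mathcal C$ is moved. For $\mathrm{Im}\,\omega\ge0$ the path can be straightened onto the real axis. Equation (23) therefore continues the admissible solutions analytically to the sector (20). The evanescent ones have $\beta=0$. For real $\omega$, Eq. (17) and the Bessel Wronskian give
$$\mathrm{Im}\,m=\frac{2\pi^2|k/2|^{2\nu}}{\omega^2\Gamma(\nu)^2}\,|\beta|^2\,\mathrm{sgn}\,\omega , \tag{25}$$
where $\beta(\omega)$ now denotes the amplitude of the solution with $Z=1$.

## VI. Low Frequency Solutions

We first find the radiated amplitude $\beta$. A dispersion relation then gives $m$, and Eq. (15) gives $\omega_c$.

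*Amplitude at fixed radius.* Insert the trial pair $(u,v)=rh\,\Phi$ into Eq. (21). It is exact at $\omega=0$. Write $\hat V_{ij}$ for the change of $V_{ij}$ from its value at $\omega=0$, so that $\hat V_{11},\hat V_{12}=O(\omega r^{-2})$ and $\hat V_{22}=O(\omega^2r^{-2})$. The two residuals are
$$2f''(rh)'+f'\Delta(rh)-(\kappa^2-4+\hat V_{11})rhf'-\hat V_{12}fh=O(\omega r^{-2}W),$$
$$2f'(h'+h/r)-\hat V_{12}rhf'-\hat V_{22}fh=O(\omega r^{-3}W)+O(\omega^2r^{-2}W).$$
The contraction removes them with a correction of norm $O(\omega)$.

We obtain an admissible solution of unit amplitude whose value and slope at $R$ are those of $\Phi$ up to $O(\omega)$. The same then holds on the fixed interval $[a,R]$. Now $\Phi$ satisfies the boundary conditions, and $s_e(a)\ne0$ at $\omega=0$ by Eq. (19). The boundary conditions are therefore met by a unique combination of this solution and $\Psi_e$, with
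$$\beta=1+O(\omega),\qquad D=O(\omega). \tag{26}$$
Since $\nu=1+\omega+O(\omega^2)$, Eq. (25) yields
$$\eta=\frac{\pi^2}{2}|\omega|\,\big[1+2\omega\ln|\omega|+O(\omega)\big]. \tag{27}$$

For $\omega=i\tau$ the path $\mathcal C$ is real, and Eq. (12) gives
$$\frac D\omega=2\pi\int_a^\infty(fp+rf's)\,dr .$$
The term $-v\sin\chi$ in $p$ contributes $O(\tau\ln\tau)$. The rest of the integrand is $O(r^{-3})$ uniformly and tends to $2ff'$. Hence we recover the Magnus force,
$$D(i\tau)/(i\tau)\to2\pi\qquad(\tau\to0). \tag{28}$$

*Amplitude at large radius.* Let $a$ be large and $|\omega|\le8/a^2$ in the sector (20). Then $R=3a/2$ and $\delta=O(a^{-2})$. Take any admissible solution with $s(a)=0$ and $x(a)=Z$, and put
$$N=|Z|+|\beta|+\sup_{a<r<2a}|y|.$$

The difference $p_1=p-Zf'$ vanishes at the rim. On $(a,2a)$ it satisfies
$$(H+2f^2)p_1=-\Omega s-Zf/r^3=O(Na^{-3}).$$
By Eq. (24), $|p_1(2a)|\le Ca^{-3}(N+a^{-2}|\alpha|)$. The operator $H+2f^2$ obeys the maximum principle, because $f'$ is a positive supersolution. For a large constant $C_0$, Eq. (7) gives the bounded barrier
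$$(H+2f^2)(C_0f-f^2)\ge2C_0f^3+f'^2-2f^2\ge c .$$
So the bound on $p_1(2a)$ holds on the whole interval. Evaluating it at $R$ and using Eq. (24) gives $\alpha=O(N)$. Consequently
$$wx=Zw+O(Nfa^{-3}),\qquad y(2a)=\beta+O(N/a),\qquad J_{1,2}(2a)=O(Na^{-3}), \tag{29}$$
and
$$J_2'=-w\,(y/r^2+\Omega Z)+O(Nfa^{-5}). \tag{30}$$

Integrating Eq. (30) from the rim gives $|J_2|\le CNf^2/a^2$ for $r\le a+1$. Integrating it from $2a$ and using Eq. (7) gives $|J_2|\le CN(a^{-3}+a^{-2}e^{-(r-a)/2})$. Since $y'=-rJ_2/f^2$, it follows that $y=\beta+O(N/a)$ on $(a,2a)$.

Finally we integrate Eq. (30) over the whole interval. By Eq. (7), both $\int w\,dr$ and $a^2\int wr^{-2}dr$ equal $1+O(1/a)$. The result is
$$\beta=(1-\omega a^2)Z+O(N/a).$$
Thus $N\le C|Z|$, and the boundary problem is uniquely solvable. With $Z=1$, Eqs. (12) and (29) give
$$\beta=1-\omega a^2+O(1/a),\qquad D=\pi\omega(2-\omega a^2)+O(a^{-3}). \tag{31}$$

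By Rouché's theorem $\beta$ has exactly one zero, $\omega_*=a^{-2}[1+O(1/a)]$. Every real zero of $s_e(a)$ is a zero of $\beta$, and Eq. (19) shows that one exists. So $\omega_*$ is real and is the only radiationless frequency. The corresponding mass is $M_*=D(\omega_*)/\omega_*^2=\pi a^2[1+O(1/a)]$.

The ratio $\beta/(1-\omega/\omega_*)$ equals $1+O(1/a)$ outside the disk $|\omega a^2-1|<\frac14$. By the maximum modulus principle it does so inside as well. Hence, for $0<\omega\le 8/a^2$,
$$\mathrm{Im}\,m=\frac{\pi^2}{2}\left(1-\frac{\omega}{\omega_*}\right)^2[1+O(1/a)]. \tag{32}$$

*The mass.* At fixed $a$, let $\ell=\ln(-i\omega)$ and $m_0=-\pi\ell-\pi\omega\ell^2$, and choose $\omega_1>0$ small. At large $a$, let $m_0=0$ and $\omega_1=8/a^2$. In both cases define
$$n(\lambda)=\mathrm{Im}\,(m-m_0)(\lambda),\qquad Q(\omega)=\frac1\pi\int_{-\omega_1}^{\omega_1}\frac{n(\lambda)\,d\lambda}{\lambda-\omega}.$$
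The function $m-m_0-Q$ is real on the real axis, so it extends by reflection to the punctured disk $0<|\omega|<\omega_1$. Equations (26) and (28) show that its singularity at the origin is removable.

Replacing $|\beta|^2$ by $\beta(\lambda)\overline{\beta(\bar\lambda)}$ in Eq. (25) continues $n$ to sectors of half-angle $\pi/6$ about both real half-axes. There $n=O(\lambda)$ at fixed $a$, and $n=O(1)$ at large $a$. We push the integration path down to the edges of these sectors, returning to $\pm\omega_1$ along arcs. Then $|\lambda-\omega|\ge c(|\lambda|+|\omega|)$ for $\omega$ in the region
$$|\omega|\le\omega_1/2,\qquad -\pi/12\le\arg\omega\le13\pi/12. \tag{33}$$

At fixed $a$ this gives $Q=Q(0)+O(\omega\ell)$ with $Q(0)$ real. Therefore
$$m(\omega)=\mu(a)-\pi\ell-\pi\omega\ell^2+O(\omega\ell), \tag{34}$$
with $\mu(a)$ real.

At large $a$ it gives $Q=O(\ell)$. By Eq. (31) and reflection, the analytic function $m-Q$ equals $\pi a^2+O(a)$ on the circle $|\omega|=4/a^2$, and hence inside it. Therefore
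$$m(\omega)=\pi a^2+O(a+|\ell|). \tag{35}$$

*The cyclotron frequency.* Put $M_t=M+\pi a^2$ and $\omega_0=2\pi/M_t$. In both limits, $F-(M_t\omega-2\pi)$ is small throughout the region (33). By Rouché's theorem $F$ has exactly one zero there, and it lies close to $\omega_0$. This zero is $\omega_c$. Equation (35) gives the first part of Eq. (3). At fixed $a$ we have $-\ell=\Lambda+i\pi/2+O(\Lambda/M)$ at $\omega_c$, so Eq. (34) gives Eq. (4).

For $|\omega-\omega_0|\le\omega_0/10$, Cauchy's estimate gives
$$F'=M+\pi\Lambda+O(1)\quad(\text{fixed }a),\qquad F'=M_t[1+O(1/a)]\quad(\text{large }a). \tag{36}$$
Let $\omega_r$ be the real zero of $\mathrm{Re}\,F$ in this disk, so that $F(\omega_r)=i\omega_r\,\mathrm{Im}\,m(\omega_r)$. If $\langle F'\rangle$ is the average of $F'$ on the segment from $\omega_r$ to $\omega_c$, then exactly
$$\gamma=\omega_r\,\mathrm{Im}\,m(\omega_r)\;\mathrm{Re}\,\frac1{\langle F'\rangle}. \tag{37}$$

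At fixed $a$, $\omega_r=2\pi/[M+\pi\Lambda+O(1)]$. Equation (27) then gives
$$\mathrm{Im}\,m(\omega_r)=\frac{\pi^2}2\left[1-\frac{4\pi\Lambda}{M}+O(1/M)\right],$$
and Eq. (37) becomes Eq. (5).

At large $a$, the function $2\pi/\omega-\mathrm{Re}\,m$ equals $M$ at $\omega_r$ and $M_*$ at $\omega_*$. By Eq. (35) and Cauchy's estimate, its derivative is $-2\pi\omega^{-2}[1+O(1/a)]$ on $(0,3/a^2]$. Integrating gives
$$1-\frac{\omega_r}{\omega_*}=\frac{M-M_*}{M_t}\,[1+O(1/a)].$$
With Eqs. (32) and (37), this completes the proof of Eq. (3).

## VII. Cyclotron Motion of Finite Frequency

We now let $a$ be arbitrary and drop the restriction to small $\omega$. By Eq. (19) and analyticity, $s_e(a)$ has at least one real zero and at most finitely many, all in $(0,1/a^2)$. Let $\omega_*$ be any of them. We must show that $\Psi_e$ displaces the disk, and that the mass it requires is positive.

Outside the radius $\omega_*^{-1/2}$ we have $\Omega\ge0$, so $x,y>0$ there by the sign rule. Suppose that $x$ vanishes somewhere in $[a,\infty)$, or $y$ somewhere in $(a,\infty)$, and let $r_1$ be the largest such point. Then $\Omega<0$ on $[a,r_1]$, and Eq. (12) gives
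$$J_1(r_1)+J_2(r_1)=\omega_*\int_{r_1}^\infty w(x+y)\,dr>0 .$$

If $x(r_1)=0$, then $J_1(r_1)\le0$, so $J_2(r_1)>0$. The sign rule for $(-x,-J_1,y,J_2)$ gives $J_2(a)>0$.

If $y(r_1)=0$ with $r_1>a$, then $J_2(r_1)\le0$, so $J_1(r_1)>0$. The sign rule for $(x,J_1,-y,-J_2)$ gives $x>0$ for $r<r_1$, and hence $J_2(a)<0$.

Both cases contradict $s_e(a)=0$. So $x$ and $y$ are positive, and we may normalize $x(a)=1$. By Eq. (12), Newton's law is satisfied with
$$M_*=\frac{\pi}{\omega_*}\int_a^\infty w(x+y)\,dr>0 . \tag{38}$$
A free disk of this mass circles forever, and its disturbance of the fluid falls off exponentially with distance.

The same argument shows that $D$ is defined and continuous at every real $\omega\neq0$. Indeed, an admissible solution with $\Psi(a)=0$ carries no flux by Eq. (13), so it is a multiple of $\Psi_e$. But we have just seen that $p_e(a)$ and $s_e(a)$ never vanish together.

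Next we give a disk of mass $M>0$ the velocity $V_0$ at $t=0$, with the fluid initially undisturbed. The Laplace transform of Eqs. (9) and (10) is
$$\int_0^\infty\dot Z\,e^{i\omega t}dt=-iV_0G(\omega),\qquad G=\frac{M\omega}{D-M\omega^2}=-\frac MF .$$
By Eq. (16), $\mathrm{Im}\,G>0$ in the upper half plane.

To find $G$ at large $\omega=i\tau$, let $\Psi_0$ be $\Phi$ times a smooth cutoff equal to one near the rim. With Dirichlet conditions, $\sigma L$ is a self-adjoint operator on $L^2(r\,dr)$ plus a bounded one, so its resolvent is $O(1/\tau)$. Hence $\Psi-\Psi_0$ stays bounded in $L^2$. Green's identity then gives
$$D=2\pi\int\Psi\cdot(L+\omega\sigma)\Psi_0\,r\,dr=O(\tau),$$
and therefore $-i\tau G(i\tau)\to1$.

By the Herglotz representation theorem [11], a function with these two properties has the form $G=\int d\varrho(\lambda)/(\lambda-\omega)$ with $\varrho$ a probability measure. The measure has density $\mathrm{Im}\,G/\pi$ wherever $G$ is continuous up to the real axis. Thus
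$$\dot Z(t)=V_0\int e^{-i\lambda t}\,d\varrho(\lambda). \tag{39}$$

There is no atom at zero, by Eq. (28). Elsewhere $G$ is continuous unless $D=M\lambda^2$, which requires $(\lambda,M)$ to be one of the pairs $(\omega_*,M_*)$. For all other masses $\varrho$ is absolutely continuous, and $\dot Z\to0$ by the Riemann–Lebesgue lemma.

For $M=M_*$, note that the radiated amplitude is proportional to $s_e(a)$, so $\mathrm{Im}\,D=O((\lambda-\omega_*)^2)$. The Herglotz representation of $-D/\omega$ then has a finite derivative at $\omega_*$ in the vertical direction. So $\varrho$ has an atom at $\omega_*$, and part of the kick survives as permanent rotation.

Finally, let $M\to\infty$ at fixed $a$. By Eq. (36),
$$G(\lambda)=\frac{1+O(\Lambda/M)}{\omega_c-\lambda}\qquad\text{for }|\lambda-\omega_0|\le\omega_0/10 .$$
In this window $\int d\lambda/|\lambda-\omega_c|=O(\Lambda)$. So there $\varrho$ differs by $O(\Lambda^2/M)$ in total variation from the Lorentzian with pole $\omega_c$. The Lorentzian has weight $O(1/M)$ outside the window, and both measures have total weight one. Therefore
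$$\sup_{t\ge0}\left|\dot Z(t)/V_0-e^{-i\omega_ct}\right|\le C\Lambda^2/M . \tag{40}$$

## VIII. Discussion and Conclusions

The cyclotron picture of Ref. [1] holds for a heavy particle once the core is treated consistently. Equation (2) gives the logarithm and the limiting imaginary part correctly. The next term in Eq. (4) does not depend on the radius. It comes from the Doppler shift of the phonons in the circulating flow, which by Eq. (27) makes a co-rotating vortex radiate less than a counter-rotating one.

The damping is not monotonic in the trapped mass. Adding the expelled fluid to $M$, as proposed in Ref. [1], would give $\gamma\approx\pi^3/(M+\pi a^2)^2$. Equation (3) contains the further factor $[(M-M_*)/(M+\pi a^2)]^2$. The two terms of $\beta\approx1-\omega a^2$ are the dipoles of the displaced circulation and of the backflow. They cancel when the disk is about as dense as the fluid, much as a neutrally buoyant body has no acoustic dipole in classical sound scattering [12].

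This balance has an exact form at every radius. Equation (11) gives
$$\big[J_1+J_2+\omega(r^2J_2+2f^2y)\big]'=-\omega^2wr^2x ,$$
so that $M_*=\pi\int_a^\infty wx\,r^2dr$. The right side is minus the dipole moment of the density disturbance, per unit displacement. On the undamped orbit, the common center of mass of disk and fluid is at rest.

Some questions remain open. We have proved the existence part of Quist's conjecture for all radii, but uniqueness only for sufficiently large ones. The core constant $\mu(a)$ has not been evaluated. All the results are also of first order in the size of the orbit. At $M=M_*$, radiation at the second harmonic is expected to cause a slow decay of a finite orbit, which we have not analyzed.

## Appendix: The static vortex at large complex distance

Put $r_2=3R/4$ and $f=1-\frac14r^{-2}-r^{-1/2}g$. Equation (6) becomes $g''-4g=P(r,g)$, where $P$ is a cubic in $g$ with analytic coefficients,
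$$P=O(r^{-7/2})+O(r^{-2})g+O(r^{-1/2})g^2+O(r^{-1})g^3 .$$

For real $r\ge r_2$ we have $r-a\ge r/9$. The subsolution with $b=(r+a)/2$ then gives $|g|\le Cr^{-3/2}$, uniformly in $a$. Hence
$$g=g_0e^{-2(r-r_2)}-\frac14\int_{r_2}^re^{-2(r-t)}P\,dt-\frac14\int_r^\infty e^{-2(t-r)}P\,dt,$$
with a constant $|g_0|\le Cr_2^{-3/2}$.

We read this equation in the sector $|\arg(r-r_2)|\le2\pi/5$, taking the first integral along a segment and the second along a horizontal ray. For large $R_0$ it is a contraction on a ball $|g|\le C'|r|^{-3/2}$, with Lipschitz constant $O(r_2^{-2})$. This holds both in the sector and on the real half-line, so the analytic fixed point extends the real profile.

On this ball $P=O(r^{-7/2})$. The equation then gives
$$|g|\le C\big(|r|^{-7/2}+e^{-2\,\mathrm{Re}(r-r_2)}\big).$$
The exponential is $O(|r|^{-7/2})$ within a distance $c|r|$ of the sector $|\arg(r-R)|\le\pi/3$. This proves Eq. (8), and Cauchy's estimate gives its derivatives.
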